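\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Random walks in convex domains]{Exit times of random walks from fixed and moving convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random walks in $\R^d$ with independent, not necessarily identically distributed increments, which are centred and have unit covariance and exponential moments. We show that the probability of staying in a convex domain up to time $n$ is asymptotically a constant multiple of the same probability for the Brownian motion. For a fixed domain it suffices that its width grows with an exponent larger than that of a parabola. The domain need not be smooth or have a scaling limit, and the probabilities may be stretched exponentially small. For convex domains which change arbitrarily in time it suffices that they contain a slowly moving ball of radius of order $n^a$ with $a>2/5$. Neither threshold can be lowered.
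\end{abstract}

\maketitle

\section{Introduction and the main results.}
\subsection{Introduction}
Let $X_1,X_2,\dots$ be independent random vectors in $\R^d$ such that, for some $h>0$,
\begin{equation}\label{mom}
\E X_k=0,\qquad \operatorname{Cov}X_k=I,\qquad \sup_k\E e^{h|X_k|}<\infty.
\end{equation}
Let $K_0,K_1,\dots$ be open convex subsets of $\R^d$. For $x\in K_0$ put
\[
S_k:=x+X_1+\dots+X_k,\qquad T:=\inf\{k\ge1:S_k\notin K_k\}.
\]
The Brownian counterpart of $T$ is
\[
\tau:=\inf\{t\ge0:W(t)\notin K_t\},\qquad K_t:=K_{\lfloor t\rfloor},
\]
where $W$ is a standard Brownian motion started at $x$. We ask for which domains the tail of $T$ is universal, in the sense that
\begin{equation}\label{univ}
\varkappa:=\lim_{n\to\infty}\frac{\Pr(T>n)}{\Pr(\tau>n)}\quad\text{exists and is finite}.
\end{equation}
If $\varkappa>0$, then the laws of the increments influence the asymptotics only through a constant factor.

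Relations of this type have been studied for several special shapes. For half-lines $K_k=(g_k,\infty)$ whose endpoints are negligible on the diffusive scale, Denisov, Sakhanenko and Wachtel found the asymptotics under the Lindeberg condition \cite{DSW18} and then for triangular arrays \cite{DSW20}; see also the survey \cite{DW26}. Square-root boundaries were treated by Breiman \cite{Br}, by Greenwood and Perkins \cite{GP}, and by Denisov, Sakhanenko, Terveer and Wachtel \cite{DSTW}. In higher dimensions Denisov and Wachtel \cite{DW15} proved \eqref{univ} for cones, and Varopoulos \cite{Va} obtained estimates in Lipschitz domains. In these exit problems the domain does not degenerate under diffusive scaling, and the tails are of power order.

Much less is known for narrower domains. A typical example is the paraboloid
\begin{equation}\label{par}
\Pi_p:=\{y\in\R^d: y_1>(y_2^2+\dots+y_d^2)^{p/2}\},\qquad p>1,\quad d\ge2.
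\end{equation}
Here $\log\Pr(\tau>n)\sim-cn^{(p-1)/(p+1)}$, see Lifshits and Shi \cite{LS} and also \cite{BDS,Li}. The invariance principle transfers small probabilities of this kind to random walks only on the logarithmic scale, as in Mogul'skii's theorem \cite{Mo}. We are not aware of an earlier proof of \eqref{univ} for any of the domains \eqref{par}.

\subsection{Main results}
Our geometric assumption is that the domains contain a slowly moving ball. Let
\[
\rho(t):=\gamma(1+t)^a,\qquad 0<a<1/2,\quad 0<\gamma\le1,
\]
and write $B(y,r)$ for the open ball with centre $y$ and radius $r$. We assume that there is a Lipschitz curve $z$ with
\begin{equation}\label{tube}
B(z(t),2\rho(t))\subset K_t\quad\text{and}\quad |z'(t)|\le1/\rho(t),\qquad t\ge0.
\end{equation}
This condition becomes weaker when $a$ or $\gamma$ decreases.

A walk may be unable to reach the ball, for instance because it is trapped in a corner. To have $\varkappa>0$ we shall therefore require that, for some $R<\infty$,
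\begin{equation}\label{acc}
\Pr(T>m,\ |S_m-z(m)|\le R)>0\quad\text{for infinitely many }m.
\end{equation}

The first theorem covers fixed and slowly expanding domains.

\begin{theorem}\label{thm1}
Assume \eqref{mom}, let \eqref{tube} hold with some $a>1/3$, and suppose that
\begin{equation}\label{slow}
K_k\subset K_{k+1}\subset K_k+B(0,1/\rho(k)),\qquad k\ge0.
\end{equation}
Then \eqref{univ} holds. If \eqref{acc} is satisfied, then $\varkappa>0$.
\end{theorem}

In the second theorem the dependence of $K_k$ on $k$ is otherwise arbitrary.

\begin{theorem}\label{thm2}
Assume \eqref{mom} and let \eqref{tube} hold with some $a>2/5$. Then \eqref{univ} holds. If \eqref{acc} is satisfied, then $\varkappa>0$.
\end{theorem}

Examples~\ref{ex1} and~\ref{ex2} show that neither $1/3$ nor $2/5$ can be replaced by a smaller number.

Neither proof uses the asymptotics of $\Pr(\tau>n)$, which may be very irregular. From \cite{DW15} we take two ideas: to evaluate a Brownian harmonic function along the walk, and to use strong approximation. Correcting such a function to a supermartingale goes back to McConnell \cite{Mc}, see also \cite{DSTW}. Those constructions start from explicit homogeneous functions, which are not available here. We use instead a weighted geometric mean of the Brownian survival probabilities in the parallel sets $K_k+B(0,r)$, over all dyadic scales $r$. The required control of these probabilities, uniform in $n$, comes from convexity.

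\subsection{Random walks in a fixed convex domain.}
For a fixed domain, condition \eqref{tube} can be checked through the inradius. In the next statement subscripts indicate starting points.

\begin{corollary}\label{cor}
Assume \eqref{mom} and let $K_k=K$ for all $k$. Suppose that, for some $\beta>1/2$ and all large $R$, the set $K\cap B(0,R)$ contains a ball of radius $R^\beta$. Fix $x\in K$. Then the finite limit
\[
V(y):=\lim_{n\to\infty}\frac{\Pr_y(T>n)}{\Pr_x(\tau>n)}
\]
exists for all $y\in K$, and $V(y)>0$ if $\dist(y,\partial K)$ is large enough. If the increments are identically distributed, then
\[
V(y)=\E[V(y+X_1);\,y+X_1\in K],\qquad y\in K.
\]
\end{corollary}

The corollary applies to all open convex cones, to $\Pi_p$ with $p<2$, and to every convex domain containing one of these. Theorem~\ref{thm1} also covers the growing balls $K_k=B(0,c(1+k)^a)$ with $1/3<a\le1/2$.

\subsection{Discussion of the assumptions}
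The calculations for the following two examples are given at the end of the paper.

\begin{example}\label{ex1}
Let $K_k=\Pi_p$ with $p>2$, and let the $X_k$ be standard normal. Conditions \eqref{tube} and \eqref{slow} hold with $a=1/(p+1)$, but
\[
\Pr(T>n)/\Pr(\tau>n)\to\infty.
\]
Thus Theorem~\ref{thm1} fails for every $a<1/3$, even for fixed domains, and $p=2$ is the threshold for universality in paraboloids.
\hfill$\diamond$
\end{example}

\begin{example}\label{ex2}
Let $d=2$, $x=0$ and $1/3<a<2/5$. Let the $X_k$ be identically distributed with independent coordinates. The first coordinate is standard normal. The second is bounded, with mean zero, variance one and a negative third moment. For $n$ in a sufficiently sparse sequence put
\[
s:=\lfloor n^{4a-1}\rfloor,\qquad \lambda:=n^{1-3a},\qquad \alpha:=n^{2a-1},
\]
\[
g_1:=2\alpha^2\lambda(n-s),\qquad g_2:=g_1+\lambda s(1+\alpha^2),
\]
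\[
K_{n-s}:=\{y:\alpha y_1-y_2>g_1\},\qquad K_n:=\{y:\alpha y_1+y_2>g_2\}.
\]
All other $K_k$ are equal to $\R^2$. Then \eqref{tube} and \eqref{acc} hold, but along the sequence
\begin{equation}\label{counter}
\Pr(T>n)/\Pr(\tau>n)\le n^C\exp(-cn^{2-5a})\to0.
\end{equation}
The cheapest way to survive here is to stay away from the ball in \eqref{tube} and to make one short fast run, whose cost depends on the third moment.
\hfill$\diamond$
\end{example}

We do not settle the critical cases $a=1/3$ and $a=2/5$. For the special shapes mentioned in the introduction, power moments suffice. In our generality they do not. If $X_1$ has a power tail along the axis of $\Pi_p$, then one big jump gives $\Pr(T>n)\ge n^{-C}$, which is much larger than $\Pr(\tau>n)$.

\section{Proofs.}
Replacing $z$ on $[0,1/2]$ by a segment and decreasing $\gamma$, we may assume that $z(0)=x$. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $d$, $a$, $\gamma$, $h$ and the supremum in \eqref{mom}. Put
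\[
N(t):=(1+t)^{1-2a},\qquad B_t:=B(z(t),\rho(t)/4),
\]
\[
m_j:=2^j-1,\qquad N_j:=N(m_j),\qquad \rho_j:=\rho(m_j).
\]
We call $[m_j,m_{j+1})$ the $j$th \emph{window}.

A family $\cL=(L_k)_{k\ge0}$ of open convex sets is \emph{admissible} if $L_t:=L_{\lfloor t\rfloor}$ contains $B(z(t),\rho(t))$ for all $t\ge0$. For such a family define
\[
u_n^{\cL}(s,y):=\Pr\big(y+W(t)-W(s)\in L_t\text{ for all }t\in[s,n]\big),\qquad P_n^{\cL}:=u_n^{\cL}(0,x).
\]
In particular, $\Pr(\tau>n)=P_n^{\cK}$ for $\cK=(K_k)$. For integers $s<t$, let $p_{s,t}(y,w)$ be the transition density of the Brownian motion killed if it leaves $\cL$ during $[s,t)$. It is positive for $y\in L_s$ and $w\in L_{t-1}$. Finally, $v_n(s,y)$ is the probability that the walk started from $y$ at time $s$ stays in $\cK$ up to time $n$.

We shall use the log-concavity of Gaussian measures $\mu$ (Borell \cite{Bo}): for convex Borel sets $A$ and $A^*$ of paths,
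\begin{equation}\label{borell}
\mu\big((1-\eta)A+\eta A^*\big)\ge\mu(A)^{1-\eta}\mu(A^*)^\eta,\qquad 0\le\eta\le1.
\end{equation}
It implies that $u_n^{\cL}(s,\cdot)$ is log-concave.

\subsection{Some estimates for the Brownian motion}
In this subsection $\cL$ is any admissible family, and we omit the superscript when only one family is involved. The constants do not depend on $\cL$ or $n$.

Let $s\le t$ be integers. For the Brownian motion started from $y\in B_s$ at time $s$,
\begin{equation}\label{t1}
\Pr\big(|W-z|<\rho/2\text{ on }[s,t],\ W(t)\in B_t\big)\ge e^{-CN(t)}.
\end{equation}
Moreover,
\begin{equation}\label{t2}
p_{s,t}(y,z(t))\ge e^{-CN(t)}\qquad\text{if }t\ge2s+2.
\end{equation}
To see this, cut $[s,t]$ into at most $CN(t)$ pieces of length comparable with the local value of $\rho^2$, or keep one piece if the interval is shorter. On each piece $z$ has speed at most $1/\rho$. By scaling and the Cameron--Martin formula, the event in \eqref{t1} for a single piece has probability at least $c$. For \eqref{t2} note in addition that the killed density at $z(t)$ for the last piece is at least $c\rho(t)^{-d}$.

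The next lemma shows that convex constraints do not strengthen the interaction between the endpoints of a path. The coupling in its proof is standard for gradient interface models, see \cite{FS}.

\begin{lemma}\label{L1}
For $y,y'\in L_s$ and $w,w'\in L_{t-1}$,
\[
\left|\log\frac{p_{s,t}(y,w)\,p_{s,t}(y',w')}{p_{s,t}(y,w')\,p_{s,t}(y',w)}\right|\le\frac{|y-y'|\,|w-w'|}{t-s}.
\]
\end{lemma}

\begin{proof}
Let $\eta=(t-s)/M$ and let $U_1,\dots,U_{M-1}\ge0$ be convex functions with Lipschitz gradients. With $\omega_0=y$ and $\omega_M=w$ put
\[
H:=\sum_{i=1}^M\frac{|\omega_i-\omega_{i-1}|^2}{2\eta}+\sum_{i=1}^{M-1}U_i(\omega_i),\qquad q(y,w):=\int e^{-H}d\omega_1\dots d\omega_{M-1}.
\]
Then $\nabla_y\log q(y,w)$ is the mean of $(\omega_1-y)/\eta$ under the density $e^{-H}/q$.

Run the Langevin dynamics $d\omega=-\nabla H\,d\theta+\sqrt2\,dB(\theta)$ with the boundary values $(y,w)$ and $(y,w')$ and with the same Brownian motion $B$. Let $e_i$ be the differences of the two solutions, and start with $e_i=(i/M)(w-w')$. By the convexity of $U_i$, whenever $e_i\ne0$,
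\[
\frac{d}{d\theta}|e_i|\le\frac{|e_{i+1}|-2|e_i|+|e_{i-1}|}{\eta}.
\]
The maximum principle gives $|e_i|\le(i/M)|w-w'|$ for all $\theta$. Since $H$ is uniformly convex, the means of both solutions converge to their equilibrium values. Hence
\[
|\nabla_y\log q(y,w)-\nabla_y\log q(y,w')|\le\frac{|w-w'|}{t-s}.
\]
Integration from $y$ to $y'$ proves the claim with $q$ in place of $p_{s,t}$.

Now let $U_i$ be a multiple of the squared distance to a closed convex subset of $L_{s+i\eta}$. Let the multiple tend to infinity, then let $\eta\to0$ along dyadic numbers, and finally let the closed subsets increase to the sets $L_k$. After normalisation, $q$ converges to $p_{s,t}$.
\end{proof}

\begin{lemma}\label{L2}
For integers $0\le s\le n$ we have
\begin{align}
u_n(s,y)&\le P_n\exp\big(CN(s)+\beta_s|y-z(s)|\big),&& y\in\R^d,\label{G1}\\
u_n(s,y)&\ge P_n\exp(-CN(s)),&& y\in B_s,\label{G2}
\end{align}
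where $\beta_s:=\min\{C(1+s)^{-a},h/4\}$. For fixed $s$ and $y\in L_s$, the ratio $u_n(s,y)/P_n$ has a positive finite limit as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $y\in L_s$ and put $\xi:=|y-z(s)|$ and
\[
R_t:=\log\frac{p_{s,t}(y,z(t))}{p_{s,t}(z(s),z(t))},\qquad t\ge2s+2.
\]
Let $\psi$ be either $p_{t,2t}(\cdot,z(2t))$, or $u_n(t,\cdot)$ with $t\le n<2t$. Then $\psi\le1$, and by \eqref{t1} and \eqref{t2},
\[
\int p_{s,t}(z(s),w)\psi(w)\,dw\ge e^{-CN(t)}.
\]
Let $Y$ have density proportional to this integrand, and let $\zeta:=|Y-z(t)|$. Since $p_{s,t}$ is dominated by the Gaussian density and $|z(t)-z(s)|^2\le CtN(t)$, we have $\E e^{\zeta^2/8t}\le e^{CN(t)}$. Use the bound $\theta\zeta\le\eta\zeta^2/8t+2t\theta^2/\eta$ with $\eta=\min(1,\theta t^a)$, and then Jensen's inequality. This gives
\[
\log\E e^{\theta\zeta}\le C(\theta t^{1-a}+\theta^2t),\qquad \theta>0.
\]
Taking $\theta=\xi/(t-s)\le2\xi/t$, we obtain from Lemma~\ref{L1} that
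\[
\left|\log\frac{\int p_{s,t}(y,w)\psi(w)\,dw}{\int p_{s,t}(z(s),w)\psi(w)\,dw}-R_t\right|\le\log\E e^{\theta\zeta}\le C(\xi t^{-a}+\xi^2/t).
\]
For the first choice of $\psi$ the left hand side is $|R_{2t}-R_t|$. We sum these bounds along $t,2t,4t,\dots$ and use the second choice at the last step. The result is
\begin{equation}\label{ratio}
\left|\log\frac{u_n(s,y)}{u_n(s,z(s))}-R_t\right|\le C(\xi t^{-a}+\xi^2/t),\qquad n\ge t\ge2s+2.
\end{equation}

Take $t=2s+2$. By \eqref{t2}, $R_t\le CN(s)$ for all $y$, and $R_t\ge-CN(s)$ for $y\in B_s$. Hence the logarithm in \eqref{ratio} is at most $CN(s)$ if $\xi\le(1+s)^{1-a}$, and at least $-CN(s)$ if $y\in B_s$. For $n<2s+2$ both bounds follow directly from \eqref{t1}. By log-concavity, the upper bound extends to all $y$ in the form
\[
u_n(s,y)\le u_n(s,z(s))\exp\big(CN(s)+C(1+s)^{-a}\xi\big).
\]
The Markov property at time $s$ and \eqref{t1} now give $|\log(P_n/u_n(s,z(s)))|\le CN(s)$. This proves \eqref{G2}, and also \eqref{G1} with $C(1+s)^{-a}$ in place of $\beta_s$.

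Let $s_0$ be the first integer with $C(1+s_0)^{-a}\le h/4$. For $s<s_0\le n$, \eqref{G1} follows from $u_n(s,y)\le\E u_n(s_0,y+W(s_0)-W(s))$. For $n<s_0$ it holds because $P_n\ge c$.

Since $t$ in \eqref{ratio} is arbitrary, $u_n(s,y)/u_n(s,z(s))$ has a positive finite limit. By the Markov property and dominated convergence, so does $P_n/u_n(s,z(s))$.
\end{proof}

We next estimate the effect of moving the boundary.

\begin{lemma}\label{L3}
Let $\cL$ and $\cL'$ be admissible and let $r_j\ge0$. Suppose that, for $t$ in the $j$th window, $L_t$ contains all points whose distance from $\R^d\setminus L_t'$ exceeds $r_j$. Then, for integers $s\le n$ and $y\in B_s$,
\[
\log\frac{u_n^{\cL'}(s,y)}{u_n^{\cL}(s,y)}\le C\sum_{j:\,m_{j+1}>s}N_j\min(1,r_j/\rho_j).
\]
\end{lemma}

\begin{proof}
Replace $L_t'$ by $L_t\cap L_t'$ in one window after another. All intermediate families are admissible. Consider the replacement in the $j$th window.

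Let $A$ be the convex set of paths from $(s,y)$ which survive up to time $n$ before this replacement. Let $A^*\subset A$ consist of the paths which stay within distance $\rho/2$ of $z$ on $[s,t]$, where $t=\min(m_{j+1},n)$. By \eqref{t1}, \eqref{G2} at time $t$ and \eqref{G1} at time $s$,
\[
\Pr(A^*)\ge e^{-CN_j}\Pr(A).
\]

Put $\eta:=\min(1,3r_j/\rho_j)$. All paths in $(1-\eta)A+\eta A^*$ survive after the replacement. For $\eta=1$ this holds because $\cL$ is admissible. For $0<\eta<1$, by convexity, these paths keep a distance of at least $\eta\rho_j/2>r_j$ from the complement of $L'$ during the window. By \eqref{borell}, the replacement therefore reduces the probability by a factor of at most $e^{C\eta N_j}$.
\end{proof}

We can now reduce both theorems to two estimates. Let $\cL$ be an admissible family for which $P_n^{\cL}/P_n^{\cK}$ converges to a finite limit. By Lemma~\ref{L2} and dominated convergence, $\E[u_n^{\cL}(m,S_m);T>m]/P_n^{\cK}$ has a finite limit for each fixed $m$. Hence \eqref{univ} follows from
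\begin{equation}\label{R1}
\liminf_{m\to\infty}\,\limsup_{n\to\infty}\frac{\big|\Pr(T>n)-\E[u_n^{\cL}(m,S_m);T>m]\big|}{P_n^{\cK}}=0.
\end{equation}
By the Markov property, \eqref{acc} implies $\varkappa>0$ as soon as
\begin{equation}\label{R2}
\liminf_{n\to\infty}\,\inf_{y\in B_s}\frac{v_n(s,y)}{P_n^{\cK}}>0\qquad\text{for all large }s.
\end{equation}

\subsection{Estimates for the killed random walk.}
In this subsection the assumptions of Theorem~\ref{thm1} are in force. We exclude the trivial case $K_0=\R^d$ and put
\[
\delta_k(y):=\dist(y,\R^d\setminus K_k).
\]

\begin{lemma}\label{L4}
Let $\cL$ be an increasing admissible family, and extend $u=u_n^{\cL}$ by $u(t,\cdot):=\mathbf 1_{L_n}$ for $t>n$. Suppose that $k\le n$ and $B(y,r)\subset L_k$. Then, for $k\le t\le k+r^2$,
\begin{align}
|\nabla^ju(t,y+w)|&\le C_1r^{-j}u(k,y),&& |w|\le r/2,\quad 0\le j\le4,\label{der}\\
u(t,y+w)&\le C_1u(k,y)e^{C_1|w|/r},&& w\in\R^d,\label{grow}
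\end{align}
where $C_1$ depends only on $d$.
\end{lemma}

\begin{proof}
Redefine $L_t:=L_k$ for all real $t<k$. This does not change $u$ for $t\ge k$. The function $u$ is nondecreasing in $t$, because a later start means larger sets and a shorter time interval. By the Markov property it solves $\partial_tu+\frac12\Delta u=0$ in $\R\times B(y,r)$. The parabolic Harnack inequality and the monotonicity in $t$ give
\[
\sup_{[k,k+2r^2]\times B(y,3r/4)}u\le Cu(k-r^2,y)\le Cu(k,y).
\]
Now \eqref{der} follows from the interior estimates for the heat equation. Both of these standard facts can be found in \cite{Ev}. Since $u(t,y)\ge u(k,y)$, we have $|\nabla\log u(t,y)|\le C_1/r$, and \eqref{grow} follows by log-concavity.
\end{proof}

Fix a smooth nondecreasing function $\phi:\R\to[1/2,1]$, constant on $(-\infty,-1]$, such that
\begin{equation}\label{phi}
\phi=1\text{ on }[2,\infty),\qquad \phi'>0\text{ on }[0,1],\qquad \phi''\le-2(C_1+2)\phi'\text{ on }[0,\infty).
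\end{equation}
For $\phi'(\sigma)$ one may take a small multiple of $e^{-2(C_1+2)\sigma}$ times a cutoff function which is nonincreasing on $[0,\infty)$. Define
\[
F_r(k,y):=\begin{cases}\phi(\delta_k(y)/r),& r\le\rho(k),\\ 1,& r>\rho(k).\end{cases}
\]

\begin{lemma}\label{L5}
Let $b$ be sufficiently large, let $\cL$ be an increasing admissible family with $L_k\supset K_k+B(0,b)$, and let $u=u_n^{\cL}$. For $k<n$ and $y\in K_k$ put $D:=\delta_k(y)+b$ and $Y:=y+X_{k+1}$. Then
\begin{align}
|\E u(k+1,Y)-u(k,y)|&\le CD^{-3}u(k,y),\label{s1}\\
\E[u(k+1,Y);Y\notin K_{k+1}]&\le Ce^{-c\delta_k(y)}u(k,y).\label{s2}
\end{align}
If, in addition, $L_k\supset K_k+B(0,r)$ with $r\ge b$, then
\begin{multline}\label{s3}
\E[(uF_r)(k+1,Y);Y\in K_{k+1}]\\
\le(uF_r)(k,y)\exp\big(CD^{-3}-cr^{-2}\mathbf 1\{\delta_k(y)\le r\le\rho(k)\}\big).
\end{multline}
The constants do not depend on $b$ or $r$.
\end{lemma}

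\begin{proof}
Put $\psi(w):=u(k+1,y+w)/u(k,y)$ and apply Lemma~\ref{L4} with radius $D$. For all $w\in\R^d$, the function $\psi$ differs from its second order Taylor polynomial at zero by at most $CD^{-3}|w|^3e^{C|w|/D}$. The heat equation and \eqref{der} with $j=4$ give
\[
\psi(0)+\tfrac12\Delta\psi(0)=1+O(D^{-4}).
\]
If $b$ is so large that $C/b\le h/2$, then \eqref{s1} follows from \eqref{mom}. Since $Y\notin K_{k+1}$ implies $|X_{k+1}|\ge\delta_k(y)$, \eqref{s2} follows from \eqref{grow} and \eqref{mom}.

If $r>\rho(k)$ or $\delta_k(y)>2r$, then $F_r(k,y)=1$, and \eqref{s3} follows from \eqref{s1} and $F_r\le1$. In the remaining case $D\le3r$. Put $\sigma:=\delta_k(y)/r$, and let $\nu$ be the unit vector pointing to $y$ from a nearest point of $\partial K_k$. By convexity and \eqref{slow}, $K_{k+1}$ lies in the half-space $\{y+w:\nu\cdot w>-\delta_k(y)-1/r\}$. Therefore
\[
F_r(k+1,y+w)\le\phi(\sigma+r^{-2}+\nu\cdot w/r),\qquad y+w\in K_{k+1}.
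\]
We expand the product of the right hand side with $\psi$ as before, now using Lemma~\ref{L4} with radius $r$. This gives
\begin{align*}
&\E\big[\psi(X_{k+1})\phi(\sigma+r^{-2}+\nu\cdot X_{k+1}/r)\big]\\
&\qquad=\phi(\sigma)+\frac{\phi'(\sigma)}{r^2}+\frac{\phi'(\sigma)}{r}\,\nu\cdot\nabla\psi(0)+\frac{\phi''(\sigma)}{2r^2}+O(r^{-3})\\
&\qquad\le\phi(\sigma)-\frac{\phi'(\sigma)}{r^2}+CD^{-3}.
\end{align*}
In the last step we used $|\nabla\psi(0)|\le C_1/r$ and \eqref{phi}. Since $1/2\le\phi\le1$, and $\phi'\ge c$ on $[0,1]$, we obtain \eqref{s3}.
\end{proof}

We now combine all scales $r$, so that the gain in \eqref{s3} outweighs the error $D^{-3}$. Put $\ee:=(3-1/a)/2$. Since $1/3<a<1/2$,
\begin{equation}\label{eps}
0<\ee<1/2,\qquad N_j\le C\rho_j^{1-2\ee},\qquad \sum_k\rho(k)^{\ee-3}<\infty.
\end{equation}
For $r\ge0$ let $U_r$ denote the function $u_n^{\cL}$ for the increasing family
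\[
L_k=K_k+B\big(0,\,b+\log(1+k)+r\big).
\]
Let $r$ run over those of the numbers $b,2b,4b,\dots$ which do not exceed $\rho(n)$. Put $\theta_r:=r^{\ee-1}$ and $\theta_0:=1-\sum_r\theta_r$; the latter is positive for large $b$. Define
\[
G:=U_0^{\theta_0}\prod_r(U_rF_r)^{\theta_r},\qquad D_k:=\delta_k(S_k)+b.
\]

\begin{lemma}\label{L6}
Fix a sufficiently large $b$, and allow constants to depend on it from now on. For the walk started from $y\in K_s$ at time $s\le n$,
\begin{equation}\label{green}
\max_{s\le k\le n}\E[U_0(k,S_k);T>k]+\sum_{k=s}^{n-1}\E[U_0(k,S_k)D_k^{\ee-3};T>k]\le CG(s,y).
\end{equation}
Moreover,
\begin{align}
G(s,y)&\le Cu_n^{\cK}(s,y),&& y\in B_s,\label{Gb1}\\
G(0,y)&\le CP_n^{\cK}e^{h|y-x|/4},&& y\in K_0.\label{Gb2}
\end{align}
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{L5}, H\"older's inequality, \eqref{s1} and \eqref{s3} give
\[
\E[G(k+1,Y);Y\in K_{k+1}]\le G(k,y)\exp\Big(CD^{-3}-c\sum_{r:\,\delta_k(y)\le r\le\rho(k)}r^{\ee-3}\Big),
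\]
with constants independent of $b$. If $2D\le\rho(k)$, the sum contains a term with $D\le r<2D$. For large $b$ the exponent is then at most $-c'D^{\ee-3}$ with some $c'>0$. If $2D>\rho(k)$, then $D^{-3}\le D^{\ee-3}\le C\rho(k)^{\ee-3}$. In both cases
\[
\E[G(k+1,Y);Y\in K_{k+1}]\le G(k,y)\big(1+C\rho(k)^{\ee-3}-cD^{\ee-3}\big).
\]
Iterating this inequality and using \eqref{eps}, we obtain \eqref{green} with $G$ in place of $U_0$ on the left. It remains to note that $G\ge U_0/2$.

For $y\in B_s$, Lemma~\ref{L3} and \eqref{eps} give $U_0(s,y)\le Cu_n^{\cK}(s,y)$ and
\[
\log\frac{U_r(s,y)}{U_0(s,y)}\le C\sum_j\rho_j^{1-2\ee}\min(1,r/\rho_j)\le Cr^{1-2\ee}.
\]
Since $\sum_r\theta_rr^{1-2\ee}=\sum_rr^{-\ee}\le C$, it follows that $U_0^{\theta_0}\prod_rU_r^{\theta_r}\le Cu_n^{\cK}$ at $(s,y)$. This proves \eqref{Gb1}. For \eqref{Gb2}, apply \eqref{G1} to each factor and then use the last bound at $(0,x)$.
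\end{proof}

\subsection{Proof of Theorem~\ref{thm1}.}
Let $L_k:=K_k+B(0,b)$ and $u:=u_n^{\cL}$, so that $u_n^{\cK}\le u\le U_0$.

We first check that $P_n^{\cL}/P_n^{\cK}$ converges. Consider the family which equals $\cL$ before time $m_i$ and $\cK$ from that time on. By Lemma~\ref{L2} and the Markov property, its survival probability divided by $P_n^{\cK}$ has a finite limit. By Lemma~\ref{L3}, this probability differs from $P_n^{\cL}$ by a factor which tends to one as $i\to\infty$, uniformly in $n$. The convergence follows.

Start the walk from $y\in B_s$ at time $s$, and let $s\le m\le n$. We have $u(n,S_n)=1$ on $\{T>n\}$. Summing \eqref{s1} and \eqref{s2} over the steps, we get
\begin{equation}\label{tel}
\big|v_n(s,y)-\E[u(m,S_m);T>m]\big|\le C\sum_{k=m}^{n-1}\E[u(k,S_k)D_k^{-3};T>k].
\end{equation}
Fix large integers $r_0$, $R$ and $l$. We split the right hand side into three parts.

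\emph{Points far from the boundary.} By \eqref{green}, the events $\{D_k>r_0\}$ contribute at most $Cr_0^{-\ee}G(s,y)$.

\emph{Points near the boundary, $k\le n-R^2$.} Let $m$ be so large that $\log(1+m)\ge R$ and $\rho(m)\ge R^2$. Take $w\in K_k$ with $\delta_k(w)+b\le r_0$. By \eqref{slow}, all the sets $L_t$ with $k\le t\le k+R^2$ lie in a half-space whose boundary is at distance $r_0+1$ from $w$. The Brownian motion started from $w$ stays in this half-space for time $R^2$ with probability at most $Cr_0/R$. Use the Markov property at time $k+R^2$, the bound \eqref{grow} for $U_0$ with radius $R$, and the Cauchy--Schwarz inequality. This gives
\[
u(k,w)\le C(r_0/R)^{1/2}U_0(k,w).
\]
By \eqref{green}, this part contributes at most $C(r_0/R)^{1/2}G(s,y)$.

\emph{Points near the boundary, $k>n-R^2$.} The set $\{0<\delta_k\le r_0\}$ is a difference of two convex sets. We use two classical bounds, both uniform over convex sets, see \cite{BR}. The error of the normal approximation for a sum of $l$ of our increments is at most $Cl^{-1/2}$, and a boundary layer of width $\eta$ has standard normal measure at most $C\eta$. Hence
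\[
\Pr(T>k,\ D_k\le r_0)\le Cr_0l^{-1/2}\,\Pr(T>k-l).
\]
For large $n$ we have $U_0(k-l,\cdot)\ge1/2$ on $K_{k-l}$, because the remaining time is at most $R^2+l$, while the enlargement $\log(1+k-l)$ tends to infinity. Thus $\Pr(T>k-l)\le CG(s,y)$ by \eqref{green}, and this part contributes at most $CR^2r_0l^{-1/2}G(s,y)$.

In view of \eqref{Gb1}, the right hand side of \eqref{tel} is therefore at most
\[
C\big(r_0^{-\ee}+(r_0/R)^{1/2}+R^2r_0l^{-1/2}\big)\,u_n^{\cK}(s,y)
\]
for all $m\ge m(R)$ and all $n\ge n(m,R,l)$, uniformly in $s\le m$ and $y\in B_s$. The coefficient can be made arbitrarily small by choosing $r_0$, $R$ and $l$ in this order. Taking $(s,y)=(0,x)$, we obtain \eqref{R1}. Taking $s=m$, we obtain $v_n(s,y)\ge u_n^{\cK}(s,y)/2$ for large $s$ and $n$, and \eqref{R2} follows from \eqref{G2}.\qed

\subsection{Proof of Theorem~\ref{thm2}.}
In this subsection $u_n$ and $P_n$ refer to $\cK$. The assumption $a>2/5$ is equivalent to
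\begin{equation}\label{sum}
\sum_jN_j^2/\rho_j<\infty.
\end{equation}
We use the following theorem of Zaitsev \cite{Za}. Any $m$ independent vectors $X_i$ satisfying \eqref{mom} can be constructed together with independent standard normal vectors $\eta_i$ so that
\[
\E\exp\Big(c\max_{k\le m}\Big|\sum_{i\le k}(X_i-\eta_i)\Big|\Big)\le(2m)^C.
\]
Apply it independently in each window, and fill in Brownian bridges to obtain $W$. Put
\[
\Delta_j:=\sup_{m_j\le t\le m_{j+1}}\big|(S_{\lfloor t\rfloor}-S_{m_j})-(W(t)-W(m_j))\big|.
\]
Brownian oscillations on unit intervals have Gaussian tails, and $N_j\ge c(j+1)$. Hence, for all large $M$,
\begin{equation}\label{kmt}
\Pr(\Delta_j>MN_j)\le e^{-cMN_j},\qquad j\ge0.
\end{equation}
Call the $j$th window \emph{bad} if $\Delta_j>MN_j$. Let $E$ be the event that some window with $m_j\le n$ is bad.

For $0\le i\le\infty$ let $Y^i(t)$ equal $S_{\lfloor t\rfloor}$ up to time $m_i$ and follow the increments of $W$ afterwards. Thus $Y^0=W$, and $Y^\infty$ is the walk. Let $A_i$ be the event that $Y^i$ stays in $\cK$ up to time $n$. Then
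\[
\Pr(A_\infty)=\Pr(T>n),\qquad \Pr(A_i)=\E[u_n(m_i,S_{m_i});T>m_i]\quad\text{if }m_i\le n.
\]
Outside $E$, for all $i$ and all $t\le n$ in the $j$th window,
\[
|Y^i(t)-W(t)|\le r_j:=M(N_0+\dots+N_j)\le CMN_j.
\]
For $t$ in this window put
\[
K_t^+:=K_t+B(0,r_j),\qquad K_t^-:=\{y:\dist(y,\R^d\setminus K_t)>r_j\}.
\]
Let $u_n^+$ and $P_n^+$ correspond to $\cK^+=(K_k^+)$. By Lemma~\ref{L3},
\[
P_n^+\le e^{\omega(M)}P_n,\qquad \omega(M):=C\sum_jN_j\min(1,MN_j/\rho_j).
\]
By \eqref{sum} and dominated convergence, $\omega(M)=o(M)$ as $M\to\infty$.

Suppose that $A_i\cap E$ occurs. Let $j$ be the last bad window with $m_j\le n$, and put $k:=m_{j+1}$. If $k\le n$, then $Y^i(k)+W(\cdot)-W(k)$ stays in $\cK^+$ on $[k,n]$. So this case has probability at most
\[
\E[u_n^+(k,Y^i(k));\Delta_j>MN_j]\le P_n^+e^{CN_j}\Pr(\Delta_j>MN_j)^{1/2}.
\]
Here we used \eqref{G1}, the Cauchy--Schwarz inequality and the bound
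\[
\E\exp\big(2\beta_k|Y^i(k)-z(k)|\big)\le e^{CN(k)},
\]
which follows from \eqref{mom}. If $k>n$, the same estimate for the probability holds because $P_n^+\ge e^{-CN_j}$ by \eqref{t1}. Together with \eqref{kmt} this yields
\begin{equation}\label{bad}
\Pr(A_i\cap E)\le P_n^+\sum_je^{(C-cM)N_j},
\end{equation}
where $C$ and $c$ do not depend on $M$.

Now suppose that $E$ does not occur and that exactly one of $A_i$ and $A_\infty$ does. Then $W$ stays in $\cK^+$ up to time $n$, but $W(t)\notin K_t^-$ for some $t\in[m_i,n]$. Consider the family which equals $K^+_t$ before time $m_i$ and $K_t^-$ from that time on. It is admissible for large $i$, since $r_j=o(\rho_j)$. Compare it with $\cK^+$ by Lemma~\ref{L3}, with $2r_j$ in the windows $j\ge i$ and zero in the earlier ones. Combining the result with \eqref{bad}, we get
\[
|\Pr(A_\infty)-\Pr(A_i)|\le Ce^{\omega(M)}\Big(e^{-cM}+M\sum_{j\ge i}N_j^2/\rho_j\Big)P_n.
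\]
Letting first $i\to\infty$ and then $M\to\infty$, we obtain \eqref{R1} with $\cL=\cK$.

To prove \eqref{R2}, start the same construction from $y\in B_s$ at time $s$, shortening the window which contains $s$. Then \eqref{bad} holds with the sum restricted to $m_{j+1}>s$. If $W(t)\in K^-_t$ on $[s,n]$ and $E$ does not occur, then the walk survives. For fixed $M$ and large $s$, Lemma~\ref{L3} therefore gives
\[
v_n(s,y)\ge\tfrac12u_n(s,y)-e^{\omega(M)}P_n\sum_{j:\,m_{j+1}>s}e^{(C-cM)N_j}.
\]
By \eqref{G2}, $u_n(s,y)\ge e^{-CN(s)}P_n$. If $M$ is fixed and large enough, the subtracted term is of smaller order as $s\to\infty$. This proves \eqref{R2}.\qed

\subsection{Proof of Corollary~\ref{cor}.}
Choose $a\in(1/3,1/2)$ with $a\le\beta(1-a)$. For large $j$ let $z(2^j)$ be the centre of a ball of radius $2^{ja}$ in $K\cap B(0,2^{j(1-a)})$. Interpolate linearly, keeping $z$ constant before the first of these times. By convexity \eqref{tube} holds with a small $\gamma$, and \eqref{slow} is trivial. Theorem~\ref{thm1}, applied with starting point $y$, and the last assertion of Lemma~\ref{L2} show that $V(y)$ exists.

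By \eqref{mom}, $\Pr(X_k\cdot e\ge c,\ |X_k|\le C)>0$ for all $k$ and all unit vectors $e$. Such a step towards a target at distance at least $C^2/c$ reduces the distance by at least $c/2$. So there is a constant $R_0$ such that the walk can, with positive probability, stay for any finite time within $R_0$ of a target which starts at $y$ and has speed at most $c/2$. Let $\dist(y,\partial K)>R_0$, and let the target move linearly from $y$ to $z(m)$ in time $m$. For large $m$ its speed is small, and by convexity its distance from $\partial K$ exceeds $R_0$. Thus \eqref{acc} holds and $V(y)>0$.

Finally, by Lemma~\ref{L3}, the conditional probability of $\dist(W(n),\partial K)>\log n$ given $\tau>n$ tends to one. Hence $P_{n+1}^{\cK}/P_n^{\cK}\to1$. For identically distributed increments,
\[
\Pr_y(T>n+1)=\E[\Pr_{y+X_1}(T>n);\,y+X_1\in K].
\]
Divide by $P_n^{\cK}$ and let $n\to\infty$. Dominated convergence applies by \eqref{green} and \eqref{Gb2}, and gives the harmonicity of $V$.\qed

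\subsection{Calculations related to Example~\ref{ex1}}
We may take $S_k=W(k)$, so that $\{\tau>n\}\subset\{T>n\}$. Let $\delta$ be the signed distance to $\partial\Pi_p$, positive inside. It is concave. By \eqref{borell}, the function
\[
f(r):=\log\Pr\big(\delta(S_k)>-r\text{ for }1\le k\le n\big)
\]
is concave as well.

On $\{T>n\}$, either the first coordinate of the walk exceeds $n^{1-a}$ by time $n$, or the second coordinate stays in $[-n^a,n^a]$. Thus $f(0)\le-cn^{1-2a}$ for large $n$. On the other hand, keeping $W$ in $B(x,Mn^a)$ shows that $f(Mn^a)\ge-C(1+M^{-2}n^{1-2a})$. Taking $M$ large and using concavity, we get
\[
f(-1/\log n)-f(0)\le-cn^{1-3a}/\log n\to-\infty.
\]
So, given $T>n$, with probability tending to one there is a $k\in[1,n]$ with $\delta(S_k)\le1/\log n$.

Next we bound the steps. Let $\varphi$ be the standard normal density. Every unit ball centred in $\Pi_p$ meets $\Pi_p$ in a set of volume at least $c$. Therefore, for $y,y'\in\Pi_p$,
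\[
\int_{\Pi_p}\varphi(w-y)\varphi(y'-w)\,dw\ge ce^{-|y-y'|^2/4}\ge ce^{|y-y'|^2/4}\varphi(y'-y).
\]
Replacing the $k$th step by two steps, we obtain
\[
\Pr(T>n,\ |X_k|>l)\le Ce^{-l^2/4}\Pr(T>n+1)\le Ce^{-l^2/4}\Pr(T>n).
\]
So, given $T>n$, with probability tending to one $\max_{k\le n}|X_k|\le3\sqrt{\log n}$.

A Brownian bridge of unit length, with endpoints at distances $\delta'$ and $\delta''$ from the boundary of a half-space, stays in this half-space with probability $1-e^{-2\delta'\delta''}$. Condition on the walk. Apply this formula on $[k-1,k]$, for the $k$ found above, to the supporting half-space nearest to $S_k$. The resulting probability is $O(1/\sqrt{\log n})$. Hence $\Pr(\tau>n\mid T>n)\to0$.

\subsection{Calculations related to Example~\ref{ex2}}
We have $g_1\le g_2\le4n^a$. So \eqref{tube} holds with $z(t)=(20(1+t)^{1-a},0)$ and a small $\gamma$. If the first element of the sequence is large, \eqref{acc} follows by the steering argument in the proof of Corollary~\ref{cor}.

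For a path $y=(y_1,y_2)$ put
\[
\xi_1:=\alpha y_1(n-s)-y_2(n-s),\qquad \xi_2:=\alpha y_1(n)+y_2(n),
\]
and let $J:=\lambda(g_1+g_2)/2$. For the Brownian motion, $\log\E e^{\lambda(\xi_1+\xi_2)}=J$. The second coordinate enters $\xi_1+\xi_2$ only through its last $s$ increments. Since $\lambda\to0$ and the third moment is negative, the same logarithm for the walk is at most $J-cs\lambda^3$. By the exponential Chebyshev inequality,
\[
\Pr(T>n)\le\exp(-J-cs\lambda^3)\le\exp(-J-c'n^{2-5a}).
\]

Now tilt the Wiener measure by $e^{\lambda(\xi_1+\xi_2)-J}$. Under the tilted measure the drift is bounded, and $(\xi_1,\xi_2)$ is Gaussian with mean $(g_1,g_2)$. The eigenvalues of its covariance matrix lie between $c$ and $Cn$. Consider the event that $1\le\xi_i-g_i\le2$ for $i=1,2$ and that $W$ stays in $K_{n-s}$ on $[n-s,n-s+1]$. Its tilted probability is at least $n^{-C}$.

The constraints coming from the earlier elements of the sequence concern a fixed time interval. They are satisfied by a bounded path with tilted probability bounded away from zero as $n\to\infty$, and the bound $n^{-C}$ remains valid conditionally on such a path. Choosing each element of the sequence large enough and undoing the tilt, we obtain
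\[
\Pr(\tau>n)\ge n^{-C-1}e^{-J-4\lambda}.
\]
This proves \eqref{counter}.

\end{document}
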